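\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\flow}{\operatorname{Flow}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\D}{|\partial_r|}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Gibbs Invariance]{A Short Proof of the Invariance of the Gibbs Measure for Radial 3D NLW in Infinite Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu proved that the Gibbs measures for the radial wave equation $-\partial_t^2u+\Delta u=u^3$ on balls in $\R^3$ have an infinite volume limit, and that the equation on $\R^3$ has an almost surely global flow which preserves this limit. We give a short, self-contained proof of the whole theorem.

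The limit exists because the local densities, suitably normalized, increase with the radius of the ball. The flow is obtained from stationary solutions of finite dimensional systems by one compactness argument and a uniqueness lemma. We need no asymptotics for parabolic equations, no local existence theory, no invariance theorem for the equation on a ball, and no descriptive set theory.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Our subject is the defocusing cubic wave equation for radial functions,
\begin{equation}\label{NLW}
-\partial_t^2u+\Delta u=u^3,\qquad u:\R_t\times\R^3_x\to\R,\qquad u=u(t,r),\quad r=|x|.
\end{equation}
Its energy, divided by $4\pi$, is
\[
H(u,u_t)=\int_0^\infty\Big(\tfrac12u_t^2+\tfrac12u_r^2+\tfrac14u^4\Big)r^2\,dr.
\]
Xu \cite{Xu} gave a meaning to the formal Gibbs measure $Z^{-1}e^{-H}\,du\,du_t$ and proved that it is invariant. The purpose of this paper is to give a simpler proof.

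We begin with the Gibbs measure on the ball of radius $L$, with zero boundary values. In the variable $f=ru$, the gradient term of $H$ corresponds to the law $\mu_L$ of the Brownian bridge on $[0,L]$ from $0$ to $0$. Put
\[
U_{R,L}(f):=\int_R^L\frac{f(r)^4}{4r^2}\,dr,\qquad d\nu_{L,1}:=Z_L^{-1}e^{-U_{0,L}}\,d\mu_L,
\]
where $Z_L$ is the normalizing constant. The functional $U_{0,L}$ is almost surely finite, both for $\mu_L$ and for Wiener measure $W$, since $\E f(r)^4\le3r^2$ in either case. The position marginal $m_{L,1}$ of the Gibbs measure on the ball is the image of $\nu_{L,1}$ under $f\mapsto f/r$.

\begin{defn}\label{deflimit}
For $0\le s<1$, let $C^s([0,R])$ consist of the functions with $f(0)=f(0+)=0$ and
\[
\|f\|_{s,R}:=\sup_{0\le r'<r\le R}\frac{|f(r)-f(r')|}{(r-r')^s}<\infty.
\]
Let $C^s_{loc}$ be the corresponding space on $[0,\infty)$, with the topology of the seminorms $\|\cdot\|_{s,R}$, $R\in\N$. We transport these topologies to the spaces of radial functions $r^{-1}C^s([0,R])$ and $r^{-1}C^s_{loc}$. Write $m|_{[0,R]}$ for the image of a measure $m$ under restriction to $r\le R$. A Borel measure $m_{\infty,1}$ on $r^{-1}C^s_{loc}$ is an \emph{infinite volume limit} of $\{m_{L,1}\}$ if
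\[
\lim_{L\to\infty}m_{L,1}|_{[0,R]}(A)=m_{\infty,1}|_{[0,R]}(A)
\]
for all $R>0$ and all Borel sets $A\subseteq r^{-1}C^s([0,R])$.
\end{defn}

\begin{defn}\label{defnoise}
For $0<s<\frac12$, let $\mathcal A^s:=\{b\in C^s_{loc}:b(r)/r\to0\text{ as }r\to\infty\}$, a set of full Wiener measure. \emph{Radial white noise} $m_{\infty,2}$ is the image of $W$ under the map $b\mapsto(-\Delta)^{1/2}(b/r)$ on $\mathcal A^s$. This map is injective (see Section~\ref{reform}), and its range is given the measurable structure of $\mathcal A^s$.
\end{defn}

These definitions are those of \cite{Xu}, and the result to be proved is Theorem~1.3 there.

\begin{thm}[Xu]\label{main}
For each $s\in[0,\frac12)$, the family $\{m_{L,1}\}_{L>0}$ has exactly one infinite volume limit $m_{\infty,1}$ on $r^{-1}C^s_{loc}$.

If $\frac13<s<\frac12$, then there is a set of full measure for $m_\infty:=m_{\infty,1}\otimes m_{\infty,2}$ on which the flow of \eqref{NLW} is defined for all time and preserves $m_\infty$.
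\end{thm}

\begin{rem}
The precise meaning of the flow is given in Definition~\ref{strong} and Theorem~\ref{invarianceinf}. The set we construct is $\sigma$-compact, and the flow maps it onto itself.
\end{rem}

\subsection{General Background}

The study of invariant Gibbs measures for dispersive equations grew out of the work of Lebowitz, Rose, and Speer \cite{LRS} and of Bourgain \cite{Bou}. The radial wave equation on a three dimensional ball was treated by Burq and Tzvetkov \cite{BT} and by de~Suzzoni \cite{Suz}. For radial measures on balls of higher dimension, see \cite{OTTW}.

For wave equations in infinite volume, the usual scheme is that of McKean and Vaninsky \cite{McV}. One proves invariance in finite volume, shows that the measures converge, and combines the two facts by finite speed of propagation. Xu follows this scheme, as does Bringmann \cite{Bri} in his later work on exterior equivariant wave maps.

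Xu's proof is the only earlier proof of Theorem~\ref{main} known to us. It starts from the global existence and invariance theorem of \cite{BT,Suz}, and transfers it to H\"older spaces by means of a local well-posedness theory. The limit measure is found by constructing the fundamental solution of $\partial_r\phi=\frac12\partial_x^2\phi-\frac{x^4}{4r^2}\phi$ and determining its asymptotics from the spectral theory of the quartic oscillator. The last step uses analytic sets and the Lusin--Souslin theorem.

We replace the asymptotic analysis by monotonicity in $L$. Monotonicity of Dirichlet states in the volume is an idea of Nelson from Euclidean field theory, where it is derived from correlation inequalities; see \cite{GRS}. Here it follows from the classical fact that a totally positive kernel preserves monotone ratios \cite{Kar}. We include the short proof of that fact.

For the dynamics we use the compactness method of Albeverio and Cruzeiro \cite{AC}. It was adapted to dispersive equations by Burq, Thomann, and Tzvetkov \cite{BTT}, and to the real line by Cacciafesta and de~Suzzoni \cite{CdS}. Our bounds are uniform in the volume thanks to the Brascamp--Lieb inequality, which Bourgain \cite{Bou2} used for the same purpose; see also \cite{BS}. Compactness alone yields random solutions with the right law at each time, but not a flow. For \eqref{NLW}, one weighted estimate gives uniqueness, and this produces the flow, in the spirit of Yamada and Watanabe \cite{YW}. Thus the general methods are known. Our contribution is to show that, combined in this way, they prove Theorem~\ref{main} in a few pages.

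Besides textbook facts about Brownian motion, weak convergence, Hamiltonian ODEs and the linear wave equation, we quote only two general inequalities. They are stated as Theorems~\ref{BL} and~\ref{Kol}.

\subsection{Reformulation of Theorem~\ref{main}}\label{reform}

Functions on $[0,\infty)$ are always extended to $\R$ as odd functions. Functions on $[0,L]$ that vanish at both ends are extended as odd $2L$-periodic functions. We write $\langle f,g\rangle:=\int_0^\infty fg\,dr$. The space of continuous functions on $[0,\infty)$ that vanish at $0$, with locally uniform convergence, is denoted by $C_{loc}$. We use the same names for spaces of real and of complex functions.

A measure on $C_{loc}$ that is carried by $C^\sigma_{loc}$ may equally be regarded as a Borel measure on $C^s_{loc}$ for $s<\sigma$. Since H\"older spaces are not separable, we check this in Appendix~\ref{borel}.

The radial test functions on $\R^3$ are the functions $\varphi(r)/r$, where $\varphi$ is an odd test function on $\R$. Under this correspondence $\Delta$ becomes $\partial_r^2$, and $(-\Delta)^{1/2}$ becomes the Fourier multiplier $\D$ with symbol $|\xi|$. If $\varphi$ is an odd Schwartz function, then $\hat\varphi(0)=0$, so the third derivative of $|\xi|\hat\varphi$ is a finite measure. Hence
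\begin{equation}\label{decay}
\big|(\D\varphi)(r)\big|\le C_\varphi(1+|r|)^{-3},
\end{equation}
where $C_\varphi$ is a Schwartz seminorm. For $b\in\mathcal A^s$, the formula $\langle\D b,\varphi\rangle:=\langle b,\D\varphi\rangle$ therefore defines an odd tempered distribution. If it vanishes, then $\hat b$ is supported at the origin, so $b$ is an odd polynomial of size $o(r)$, and $b=0$. Thus $\D$ is injective on $\mathcal A^s$.

As in \cite{Xu}, we encode $(u,u_t)$ by
\begin{equation}\label{change}
w=v+ib,\qquad u=v/r,\qquad u_t=(-\Delta)^{1/2}(b/r).
\end{equation}
This identifies the phase space of Theorem~\ref{main} with
\[
X^s:=\{f+ib:\ f\in C^s_{loc}\text{ and }b\in\mathcal A^s\text{ are real valued}\},
\]
which we give the topology of $C^s_{loc}$.

\begin{defn}[Strong solution]\label{strong}
Let $\frac13<s<\frac12$ and let $I$ be an interval. A function $w=v+ib\in C(I;X^s)$ is a \emph{strong solution} if, for every odd $\varphi\in C_c^\infty(\R)$ and every $t\in I$,
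\begin{align}
\tfrac{d}{dt}\langle v,\varphi\rangle&=\langle b,\D\varphi\rangle,\label{eq1}\\
\tfrac{d}{dt}\langle b,\D\varphi\rangle&=\langle v,\varphi''\rangle-\langle v^3/r^2,\varphi\rangle.\label{eq2}
\end{align}
\end{defn}

These identities say that the velocity in \eqref{change} is the time derivative of $u$, and that $u$ satisfies \eqref{NLW} in the sense of distributions on all of $\R^3$. The Duhamel formulation is discussed at the end of Section~\ref{invariance}.

We divide the proof into three theorems. The first concerns finite dimensional systems. For $L\ge1$ and $n\in\N$, put
\[
\xi_k:=k\pi/L,\qquad e_k(r):=\sqrt{2/L}\,\sin(\xi_kr),\qquad E_n:=\operatorname{span}_\R\{e_1,\dots,e_n\},
\]
so that $\D e_k=\xi_ke_k$. Let $(\cdot,\cdot)$ be the inner product of $L^2(0,L)$, and let $\Pi_n$ be the orthogonal projection onto $E_n$. On $E_n$ consider the polynomial $S(f):=\frac12(f',f')+U_{0,L}(f)$ and Newton's equation
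\begin{equation}\label{ode}
\ddot v=-\nabla S(v)=\partial_r^2v-\Pi_n(v^3/r^2).
\end{equation}
Its solutions are global, because the conserved energy $S(v)+\frac12(\dot v,\dot v)$ is coercive. To each solution we associate $w=v+ib$ with $b:=\D^{-1}\dot v$. Let $w_{L,n}$ be the random function obtained when the initial data have the law
\begin{equation}\label{odegibbs}
Z^{-1}e^{-S(v)-\frac12(\dot v,\dot v)}\,dv\,d\dot v\qquad\text{on }E_n\times E_n.
\end{equation}

Given $0<\sigma<\frac12$, we measure functions on $\R_t\times[0,\infty)_r$ by
\[
\|w\|_Y:=\sup_{j\in\mathbb Z,\ k\in\N\cup\{0\}}(1+|j|+k)^{-3/4}\|w\|_{C^\sigma(Q_{j,k})},\qquad Q_{j,k}:=[j,j+1]\times[k,k+1].
\]
Here $\|\cdot\|_{C^\sigma(Q)}$ is the supremum norm plus the $\sigma$-H\"older seminorm in both variables.

\begin{thm}\label{finite}
\begin{enumerate}
\item The law $\nu_{L,n}$ of $w_{L,n}(t)$ does not depend on $t$. As $n\to\infty$, it converges weakly on $C_{loc}$ to $\nu_L:=\nu_{L,1}\otimes\mu_L$, where the factors are the laws of the real and imaginary parts.
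\item For $0<\sigma<\frac12$, we have $\sup_{L,n}\E\|w_{L,n}\|_Y<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{infvolmeas}
Let $0\le s<\frac12$. There is a Borel probability measure $\nu_{\infty,1}$ on $C^s_{loc}$ such that, with $\nu_\infty:=\nu_{\infty,1}\otimes W$,
\[
\nu_{L,1}|_{[0,R]}\to\nu_{\infty,1}|_{[0,R]}\qquad\text{and}\qquad\nu_L|_{[0,R]}\to\nu_\infty|_{[0,R]}
\]
in total variation as $L\to\infty$, for every $R>0$. For $L>R$, these restrictions have the same null sets as their limits. No other Borel measure on $C^s_{loc}$ has the same restrictions as $\nu_{\infty,1}$.
\end{thm}

\begin{thm}\label{invarianceinf}
Let $\frac13<s<\frac12$. There is a $\sigma$-compact set $\Omega_\infty\subseteq X^s$ with the following properties.
\begin{enumerate}
\item $\nu_\infty(\Omega_\infty)=1$.
\item Every $g\in\Omega_\infty$ is the initial value of a global strong solution $t\mapsto\flow(t,g)$. Any strong solution with initial value $g$ agrees with it on its interval of definition.
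\item The maps $\flow(t,\cdot)$ form a group of Borel bijections of $\Omega_\infty$. If $A\subseteq\Omega_\infty$ is Borel, or measurable for the completion of $\nu_\infty$, then so is $\flow(t,A)$, and $\nu_\infty(\flow(t,A))=\nu_\infty(A)$.
\end{enumerate}
\end{thm}

Under \eqref{change}, Theorems~\ref{infvolmeas} and~\ref{invarianceinf} give the two assertions of Theorem~\ref{main}. The three theorems are proved in order in the next three sections.

\section{Finite volume invariant measures}\label{finitevol}

This section contains the proof of Theorem~\ref{finite}. We abbreviate $w_{L,n}$ to $w=v+ib$, and we write $\|\cdot\|_{L^p_\omega}$ for the $L^p$ norm of a random variable. Implicit constants may depend on $p$ and $\sigma$, but not on $L$ or $n$. We use the following two results.

\begin{thm}[{Brascamp--Lieb \cite[Theorem 5.1]{BL}}]\label{BL}
Let $\gamma$ be a nondegenerate centered Gaussian measure on $\R^n$, and let $U:\R^n\to[0,\infty)$ be convex and even. Let $\gamma_U$ be the probability measure proportional to $e^{-U}\gamma$. Then $\int|\ell|^p\,d\gamma_U\le\int|\ell|^p\,d\gamma$ for all linear functionals $\ell$ and all $p\ge1$.
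\end{thm}

\begin{thm}[{Kolmogorov; see \cite[Theorem I.2.1 and its proof]{RY}}]\label{Kol}
Let $0<\sigma<\frac12-\frac2p$. Suppose that a continuous random field $\Xi$ on a unit square $Q$ satisfies $\|\Xi(z)\|_{L^p_\omega}\le\Lambda$ and $\|\Xi(z)-\Xi(z')\|_{L^p_\omega}\le\Lambda|z-z'|^{1/2}$ for all $z,z'\in Q$. Then $\E\|\Xi\|_{C^\sigma(Q)}^p\lesssim\Lambda^p$.
\end{thm}

\subsection{Moment Bounds}

By Liouville's theorem and conservation of energy, \eqref{ode} preserves \eqref{odegibbs}. Hence, at each time, $v(t)$ and $b(t)$ are independent, and $b(t)$ has the law of
\[
\beta_n:=\sum_{k\le n}\frac{g_k}{\xi_k}\,e_k,\qquad g_k\text{ independent standard Gaussians}.
\]
The law of $v(t)$ is that of $\beta_n$ weighted by $e^{-U_{0,L}}$. Since $U_{0,L}$ is convex and even, Theorem~\ref{BL} gives
\begin{equation}\label{linear}
\|\ell(v(t))\|_{L^p_\omega}+\|\ell(b(t))\|_{L^p_\omega}\lesssim\Big(\sum_{k\le n}\xi_k^{-2}\,\ell(e_k)^2\Big)^{1/2}
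\end{equation}
for every linear functional $\ell$ on $E_n$.

\begin{lem}\label{moments}
Let $p\ge2$ be an even integer. For $r,r'\ge0$ and $|t-t'|\le1$,
\begin{align}
\|w(t,r)-w(t,r')\|_{L^p_\omega}&\lesssim|r-r'|^{1/2},\label{space}\\
\|w(t,r)-w(t',r)\|_{L^p_\omega}&\lesssim(1+r)^{1/2}|t-t'|^{1/2}.\label{time}
\end{align}
In particular, $\|w(t,r)\|_{L^p_\omega}\lesssim r^{1/2}$.
\end{lem}

\begin{proof}
For every $\delta>0$,
\begin{equation}\label{sum}
\frac1L\sum_{k\ge1}\min(\delta^2,\xi_k^{-2})\le\frac1\pi\int_0^\infty\min(\delta^2,\xi^{-2})\,d\xi\le\delta.
\end{equation}
Taking $\delta=|r-r'|$ and using $|e_k(r)-e_k(r')|^2\le\frac8L\min(\xi_k^2\delta^2,1)$, we obtain
\begin{equation}\label{sum2}
\sum_{k\ge1}\xi_k^{-2}|e_k(r)-e_k(r')|^2\le8|r-r'|.
\end{equation}
With \eqref{linear}, this proves \eqref{space}. The last assertion of the lemma is the case $r'=0$.

For \eqref{time}, let $\delta=|t-t'|>0$. We split $w$ at frequency $1/\delta$. Put
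\[
\kappa:=\sum_{k\le n,\ \xi_k\le1/\delta}e_k(r)\,e_k,\qquad\psi:=\D^{-1}\kappa.
\]
The sum has at most $L/(\pi\delta)$ terms. From this and \eqref{sum2},
\begin{equation}\label{kappa}
(\psi',\psi')=(\kappa,\kappa)\le\delta^{-1},\qquad(\psi,\psi)\le8r.
\end{equation}

\emph{High frequencies.} The functional $\ell(f)=f(r)-(f,\kappa)$ on $E_n$ satisfies $\ell(e_k)=0$ if $\xi_k\le1/\delta$, and $\ell(e_k)^2\le2/L$ otherwise. By \eqref{linear} and \eqref{sum}, at every time $\tau$,
\begin{equation}\label{high}
\|w(\tau,r)-(w(\tau),\kappa)\|_{L^p_\omega}\lesssim\delta^{1/2}.
\end{equation}

\emph{Low frequencies.} Let $G:=\partial_\psi S$ be the derivative of $S$ in the direction $\psi$. By \eqref{ode},
\[
\tfrac{d}{d\tau}(w,\kappa)=(\dot v,\kappa)-iG(v).
\]
The first term is a centered Gaussian of variance $(\kappa,\kappa)\le\delta^{-1}$. For the second, note that $Ge^{-S}=-\partial_\psi e^{-S}$. Integration by parts on $E_n$ gives
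\[
\E\,G(v)^p=(p-1)\,\E\big[G(v)^{p-2}\,\partial_\psi^2S(v)\big],\qquad
\partial_\psi^2S(v)=(\psi',\psi')+3\int_0^L\frac{v^2\psi^2}{\rho^2}\,d\rho.
\]
We apply H\"older's inequality, then Minkowski's inequality and $\|v(\tau,\rho)\|_{L^p_\omega}^2\lesssim\rho$:
\[
\|G(v)\|_{L^p_\omega}^2\le(p-1)\|\partial_\psi^2S(v)\|_{L^{p/2}_\omega}
\lesssim(\psi',\psi')+\int_0^L\frac{\psi^2}{\rho}\,d\rho
\le2(\psi',\psi')+(\psi,\psi).
\]
In the last step we used $\psi(\rho)^2\le\rho\,(\psi',\psi')$ for $\rho\le1$. By \eqref{kappa}, the derivative of $(w,\kappa)$ is $O((\delta^{-1}+r)^{1/2})$ in $L^p_\omega$ at every time. Integrating from $t'$ to $t$, and using \eqref{high} at both ends, we get
\[
\|w(t,r)-w(t',r)\|_{L^p_\omega}\lesssim\delta^{1/2}+\delta(\delta^{-1}+r)^{1/2}\lesssim(1+r)^{1/2}\delta^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

We have already seen that the law of $w(t)$ is constant. The sums $\beta_n$ converge uniformly, almost surely, to a Brownian bridge $\beta$; this is its classical sine expansion (see \cite{IN}). The variance of $\beta(r)-\beta_n(r)$ is at most $r$ and tends to zero. By dominated convergence,
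\[
\E\,U_{0,L}(\beta-\beta_n)=\frac34\int_0^L\frac{[\Var(\beta(r)-\beta_n(r))]^2}{r^2}\,dr\to0.
\]
Since $U_{0,L}^{1/4}$ is a norm, $U_{0,L}(\beta_n)\to U_{0,L}(\beta)$ in probability. Therefore
\[
\E\big[\Psi(\beta_n)e^{-U_{0,L}(\beta_n)}\big]\to\E\big[\Psi(\beta)e^{-U_{0,L}(\beta)}\big]
\]
for every bounded continuous $\Psi$. So the two factors of $\nu_{L,n}$ converge weakly to $\nu_{L,1}$ and $\mu_L$. This proves part~(1).

For part~(2), choose an even integer $p>8$ with $\sigma<\frac12-\frac2p$. Lemma~\ref{moments} and Theorem~\ref{Kol} give $\E\|w\|_{C^\sigma(Q_{j,k})}^p\lesssim(1+k)^{p/2}$. Bounding the supremum by a sum,
\[
\E\|w\|_Y^p\lesssim\sum_{j,k}(1+|j|+k)^{-p/4}<\infty.
\]
This proves Theorem~\ref{finite}. \qed

\section{Construction of the infinite volume measure}\label{construct}

We now prove Theorem~\ref{infvolmeas}. Let $\phi_\delta(x):=(2\pi\delta)^{-1/2}e^{-x^2/(2\delta)}$. For $0<R<L$, let $\beta^x$ be a Brownian bridge on $[R,L]$ from $x$ to $0$, and put
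\[
h_{R,L}(x):=\phi_{L-R}(x)\,\E\,e^{-U_{R,L}(\beta^x)}.
\]
This function is positive, even, bounded, and continuous. By the Markov property of the bridge,
\begin{equation}\label{density}
d\nu_{L,1}|_{[0,R]}(f)=c_{R,L}\;e^{-U_{0,R}(f)}\,\frac{h_{R,L}(f(R))}{h_{R,L}(0)}\;dW|_{[0,R]}(f),
\end{equation}
where $c_{R,L}$ is a normalizing constant. For the same reason, if $L<L'$ and $B^x$ is a Brownian motion with $B^x(R)=x$, then
\begin{equation}\label{markov}
h_{R,L'}(x)=\E\big[e^{-U_{R,L}(B^x)}\,h_{L,L'}(B^x(L))\big].
\end{equation}
We shall show that the ratio in \eqref{density} increases with $L$ and never exceeds $1$.

\subsection{Monotonicity in the Volume}

For positive, even, bounded, continuous functions on $\R$, write $g\preceq h$ if $g/h$ is nonincreasing on $[0,\infty)$.

\begin{lem}\label{order}
Let $g,h$ be such functions and let $\delta>0$. Then $\phi_\delta\preceq\phi_\delta*h$. If $g\preceq h$, then $\phi_\delta*g\preceq\phi_\delta*h$.
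\end{lem}

\begin{proof}
Since $h$ is even, $(\phi_\delta*h)(x)=\int_0^\infty K(x,y)h(y)\,dy$, where
\[
K(x,y)=2\phi_\delta(x)\,e^{-y^2/(2\delta)}\cosh(xy/\delta).
\]
The first claim follows because $\cosh$ increases on $[0,\infty)$. Next, for $x,y\ge0$,
\begin{equation}\label{tp}
\partial_y\partial_x\log K=\partial_y\big[(y/\delta)\tanh(xy/\delta)\big]\ge0.
\end{equation}
For $0\le x<x'$, symmetrization gives
\begin{multline*}
(\phi_\delta*g)(x)\,(\phi_\delta*h)(x')-(\phi_\delta*g)(x')\,(\phi_\delta*h)(x)\\
=\iint_{0<y<y'}\big[K(x,y)K(x',y')-K(x,y')K(x',y)\big]\big[g(y)h(y')-g(y')h(y)\big]\,dy\,dy'.
\end{multline*}
The first bracket is nonnegative by \eqref{tp}, and the second is nonnegative if $g\preceq h$.
\end{proof}

\begin{prop}\label{monotone}
If $0<R<L<L'$, then $h_{R,L}\preceq h_{R,L'}$ and $h_{R,L}\preceq1$.
\end{prop}

\begin{proof}
For an integer $N\ge2$, let $\delta=(L-R)/N$ and $r_j=R+j\delta$. Define
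\[
q_j(x):=e^{-\delta x^4/(4r_j^2)},\qquad\mathcal T_jg:=\phi_\delta*(q_jg),\qquad\mathcal T:=\mathcal T_1\cdots\mathcal T_{N-1}.
\]
Multiplying two functions by $q_j$ does not change their ratio. So, by Lemma~\ref{order}, each $\mathcal T_j$ preserves $\preceq$. Also, if $g\preceq1$, then $q_jg\preceq1$, and hence $\mathcal T_jg\preceq\phi_\delta*1=1$. Starting from $\phi_\delta\preceq\phi_\delta*h_{L,L'}$ and $\phi_\delta\preceq1$, we obtain
\begin{equation}\label{discrete}
\mathcal T\phi_\delta\preceq\mathcal T(\phi_\delta*h_{L,L'})\qquad\text{and}\qquad\mathcal T\phi_\delta\preceq1.
\end{equation}
On the other hand, the finite dimensional distributions of $\beta^x$ and $B^x$ give
\begin{align*}
(\mathcal T\phi_\delta)(x)&=\phi_{L-R}(x)\,\E\prod_{j=1}^{N-1}q_j(\beta^x(r_j)),\\
\mathcal T(\phi_\delta*h_{L,L'})(x)&=\E\Big[h_{L,L'}(B^x(L))\prod_{j=1}^{N-1}q_j(B^x(r_j))\Big].
\end{align*}
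The products are at most $1$, and their logarithms are Riemann sums for $-U_{R,L}$ along a continuous path. By dominated convergence and \eqref{markov}, the two expressions tend to $h_{R,L}(x)$ and $h_{R,L'}(x)$ as $N\to\infty$. The relations \eqref{discrete} pass to these positive limits.
\end{proof}

\subsection{Proof of Theorem~\ref{infvolmeas}}

Comparing the values at $x$ and at $0$ in Proposition~\ref{monotone}, we find that
\[
0<\frac{h_{R,L}(x)}{h_{R,L}(0)}\le\frac{h_{R,L'}(x)}{h_{R,L'}(0)}\le1\qquad(R<L<L').
\]
So these ratios increase, as $L\to\infty$, to a function $F_R$ with values in $(0,1]$. By dominated convergence, the densities in \eqref{density} converge in $L^1(W)$ to
\[
\frac{e^{-U_{0,R}(f)}F_R(f(R))}{\int e^{-U_{0,R}(g)}F_R(g(R))\,dW(g)}.
\]
This is convergence in total variation. All these densities are positive almost surely.

The limits for different $R$ are consistent under restriction, because the measures $\nu_{L,1}|_{[0,R]}$ are. By Kolmogorov's extension theorem, they are the restrictions of a probability measure $\nu_{\infty,1}$ on $C_{loc}$. On each $[0,R]$ it is equivalent to $W$, so it is carried by $C^\sigma_{loc}$ for any $\sigma\in(s,\frac12)$. By Lemma~\ref{holder}, it is a Borel measure on $C^s_{loc}$, and the convergence holds on the Borel sets of $C^s([0,R])$.

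Any Borel measure on $C^s_{loc}$ with the same restrictions is also carried by $C^\sigma_{loc}$, and has the same finite dimensional distributions. By Lemma~\ref{holder}, it equals $\nu_{\infty,1}$.

Finally, the density of $\mu_L|_{[0,R]}$ with respect to $W|_{[0,R]}$ is $\phi_{L-R}(f(R))/\phi_L(0)$. It is positive and tends to $1$ boundedly. Taking products gives the assertions about $\nu_L$. \qed

\section{Almost sure global existence and invariance}\label{invariance}

It remains to prove Theorem~\ref{invarianceinf}. Throughout this section, fix $\frac13<s<\sigma<\frac12$.

\begin{lem}[Uniqueness]\label{unique}
Two strong solutions on an interval $I$ that agree at one time agree on $I$.
\end{lem}

\begin{proof}
The equations are invariant under time translation and under $w(t)\mapsto\overline{w(-t)}$. So we may take $I=[0,T]$ and $w_1(0)=w_2(0)$. Put $y=v_1-v_2$ and $F=(v_1^3-v_2^3)/r^2$.

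For bounded $r$ we have $|v_j|\lesssim|r|^s$. Since $3s-2>-1$, the function $F$ is locally integrable across $r=0$. As $y$ and $F$ are odd, \eqref{eq1} and \eqref{eq2} say that $y_{tt}-y_{rr}=-F$ weakly on the whole line, with zero Cauchy data. D'Alembert's formula and the oddness of $F$ give
\begin{equation}\label{dalembert}
y(t,r)=-\frac12\int_0^t\int_{|r-(t-\tau)|}^{r+(t-\tau)}F(\tau,\rho)\,d\rho\,d\tau\qquad(r\ge0).
\end{equation}

Let $\alpha=3s-1\in(0,1)$. For $0\le x<z$ we have $z^\alpha-x^\alpha\le(z-x)z^{\alpha-1}$. Hence, for $r,a>0$,
\begin{equation}\label{kernel}
\int_{|r-a|}^{r+a}\rho^{3s-2}\,d\rho\le\frac2\alpha\min(r,a)\,(r+a)^{3s-2}\le\frac2\alpha\,r^sa^{2s-1},
\end{equation}
where we used $\min(r,a)\le r^sa^{1-s}$ and $r+a\ge a$.

Fix $R>T$, and consider the bounded function $m(t):=\sup_{0<r\le R-t}r^{-s}|y(t,r)|$. For $0<\rho\le R-\tau$ we have $|F(\tau,\rho)|\lesssim m(\tau)\rho^{3s-2}$. So \eqref{dalembert} and \eqref{kernel} yield
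\[
m(t)\le C\int_0^t(t-\tau)^{2s-1}m(\tau)\,d\tau\qquad(0\le t\le T).
\]
Choose $\varepsilon>0$ with $C\varepsilon^{2s}<2s$. Taking suprema shows that $m=0$ for $t\le\varepsilon$, then for $t\le2\varepsilon$, and so on. Since $R$ is arbitrary, $v_1=v_2$. Now \eqref{eq1} and the injectivity of $\D$ on $\mathcal A^s$ give $b_1=b_2$.
\end{proof}

Let $\mathcal C$ be the Polish space of continuous functions $w:\R\times[0,\infty)\to\C$ with $w(t,0)=0$, under locally uniform convergence. For $M\in\N$, put
\[
Y_M:=\{w\in\mathcal C:\|w\|_Y\le M\},\qquad\Sigma_M:=\{w\in Y_M:w\text{ is a strong solution on }\R\}.
\]
The set $Y_M$ is compact by the Arzel\`a--Ascoli theorem. Its elements satisfy
\begin{equation}\label{growth}
|w(t,r)|\lesssim_{M,T}r^\sigma+r^{3/4}\qquad(|t|\le T,\ r\ge0).
\end{equation}
In particular $w(t)\in X^s$ for all $t$. By the interpolation inequality \eqref{interp},
\begin{equation}\label{cont}
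(t,w)\mapsto w(t)\quad\text{is continuous from }\R\times Y_M\text{ to }X^s.
\end{equation}

\begin{lem}\label{closed}
The set $\Sigma_M$ is compact. Suppose that $w_j\in Y_M$ is associated with a solution of \eqref{ode} with parameters $L_j\to\infty$ and $n_j\ge L_j^3$. If $w_j\to w$ in $\mathcal C$, then $w\in\Sigma_M$.
\end{lem}

\begin{proof}
Fix an odd $\varphi\in C_c^\infty(\R)$. By \eqref{decay}, \eqref{growth} and dominated convergence, each pairing in \eqref{eq1} and \eqref{eq2} is a continuous function of $(t,w)\in\R\times Y_M$. On $Y_M$, these equations are therefore equivalent to their integrated forms in time, and the integrated forms pass to limits. So $\Sigma_M$ is closed in $Y_M$.

Now let $v+ib\in Y_M$ come from \eqref{ode}, with $n\ge L^3$ and $\operatorname{supp}\varphi\subset(-L,L)$. Since $\langle e_k,\D\varphi\rangle=\xi_k\langle e_k,\varphi\rangle$, it satisfies \eqref{eq1} exactly. It satisfies \eqref{eq2} with the additional term
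\[
\int_0^L\frac{v^3}{r^2}\,(\varphi-\Pi_n\varphi)\,dr
\]
on the right. Two integrations by parts give $|(\varphi,e_k)|\lesssim_\varphi L^{-1/2}\xi_k^{-2}$, so
\[
\sup_{[0,L]}|\varphi-\Pi_n\varphi|\lesssim_\varphi L^{-1}\sum_{k>n}\xi_k^{-2}\lesssim L/n\le L^{-2}.
\]
By \eqref{growth}, $\int_0^L|v|^3r^{-2}\,dr\lesssim_{M,T}L^{5/4}$ for $|t|\le T$. The additional term is thus $O(L^{-3/4})$, locally uniformly in time. It disappears in the limit, which proves the second claim.
\end{proof}

\begin{prop}\label{stationary}
There is a Borel probability measure $P$ on $\mathcal C$, carried by $\Sigma:=\bigcup_M\Sigma_M$, under which $w(t)$ has law $\nu_\infty$ for every $t\in\R$.
\end{prop}

\begin{proof}
By Theorem~\ref{infvolmeas}, $\nu_L\to\nu_\infty$ weakly on $C_{loc}$. Weak convergence on this space is metrizable. So, by Theorem~\ref{finite}(1), we can choose $n_L\ge L^3$ for $L\in\N$ such that $\nu_{L,n_L}\to\nu_\infty$ weakly.

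Let $P_L$ be the law of $w_{L,n_L}$ on $\mathcal C$. Theorem~\ref{finite}(2) gives $P_L(Y_M)\ge1-C/M$, with $C$ independent of $L$ and $M$. By Prokhorov's theorem, a subsequence of $P_L$ converges weakly to a probability measure $P$. Evaluation at time $t$ is continuous from $\mathcal C$ to $C_{loc}$, so $w(t)$ has law $\nu_\infty$ under $P$.

Let $\Gamma_{M,J}$ be the closure of the set of those $w\in Y_M$ that come from \eqref{ode} with parameters $(L,n_L)$ for some $L\ge J$. Then $P_L(\Gamma_{M,J})\ge1-C/M$ for $L\ge J$. As $\Gamma_{M,J}$ is closed, the same bound holds for $P$. These sets decrease with $J$, and their intersection lies in $\Sigma_M$ by Lemma~\ref{closed}. Hence $P(\Sigma_M)\ge1-C/M$, and $P(\Sigma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{invarianceinf}]
Define $\pi_t:\Sigma\to X^s$ by $\pi_tw=w(t)$. Finiteness of $\|w\|_Y$ is preserved by time translation, so $\Sigma$ is translation invariant. Therefore
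\[
\Omega_\infty:=\pi_t(\Sigma)
\]
does not depend on $t$. By Lemma~\ref{unique}, $\pi_t$ is a bijection from $\Sigma$ onto $\Omega_\infty$. By \eqref{cont}, it maps each compact set $\Sigma_M$ homeomorphically onto a compact subset of $X^s$. It follows that $\Omega_\infty$ is $\sigma$-compact, and that both $\pi_t$ and $\pi_t^{-1}$ are Borel.

Since $\Omega_\infty\subseteq C^\sigma_{loc}$, its Borel sets are the same for $X^s$ and for $C_{loc}$, by Lemma~\ref{holder}. Proposition~\ref{stationary} now says that $\nu_\infty(\Omega_\infty)=1$ and that each
\[
\pi_t:(\Sigma,P)\to(\Omega_\infty,\nu_\infty)
\]
is an isomorphism of measure spaces. Hence
\[
\flow(t,\cdot):=\pi_t\circ\pi_0^{-1}
\]
is a measure preserving Borel automorphism of $\Omega_\infty$. Such a map also preserves the completed measure space. By construction, $t\mapsto\flow(t,g)$ is a global strong solution with initial value $g$. Uniqueness and the group law follow from Lemma~\ref{unique}.
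\end{proof}

\begin{rem}
In \cite{Xu}, solutions are described by the formula
\[
w(t)=e^{-it\D}w(0)-i\int_0^te^{-i(t-\tau)\D}\,\D^{-1}\big(v(\tau)^3/r^2\big)\,d\tau.
\]
Every $w\in\Sigma$ satisfies it when tested against odd functions $\varphi$ with $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$. All the multipliers act on such test functions, and such tests determine an odd function of size $o(r)$. Indeed, by \eqref{growth}, the identities \eqref{eq1} and \eqref{eq2} extend to odd Schwartz functions. Applying the first to $\varphi$ and the second to $\D^{-1}\varphi$ gives
\[
i\tfrac{d}{dt}\langle w,\varphi\rangle=\langle w,\D\varphi\rangle+\langle v^3/r^2,\D^{-1}\varphi\rangle.
\]
The formula follows on differentiating $\tau\mapsto\langle w(\tau),e^{-i(t-\tau)\D}\varphi\rangle$. Conversely, the real part of the formula implies \eqref{dalembert} for two solutions with the same data. So the proof of Lemma~\ref{unique} gives uniqueness for that formulation too.
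\end{rem}

\appendix

\section{Borel sets in H\"older spaces}\label{borel}

For $0\le s<\sigma<1$, the definition of the seminorms gives
\begin{equation}\label{interp}
\|f\|_{s,R}\le\|f\|_{\sigma,R}^{s/\sigma}\,\Big(2\sup_{[0,R]}|f|\Big)^{1-s/\sigma}.
\end{equation}

\begin{lem}\label{holder}
Let $0\le s<\sigma<1$. Then $C^\sigma_{loc}$ is a Borel subset of both $C^s_{loc}$ and $C_{loc}$. The two spaces induce the same $\sigma$-algebra on it, namely the one generated by point evaluations. The corresponding statements hold on $[0,R]$.
\end{lem}

\begin{proof}
Point evaluations are continuous in both topologies. Hence the sets $\{\|f\|_{\sigma,R}\le M\}$ are closed in both, and $C^\sigma_{loc}=\bigcap_{R\in\N}\bigcup_{M\in\N}\{\|f\|_{\sigma,R}\le M\}$ is Borel.

By the Arzel\`a--Ascoli theorem and \eqref{interp}, $C^\sigma([0,R])$ is a countable union of compact subsets of $C^s([0,R])$. It is therefore separable in that topology, and so is $C^\sigma_{loc}$, which embeds in a countable product of such spaces. Thus, in either topology, every open subset of $C^\sigma_{loc}$ is a countable union of balls for the defining seminorms. On continuous functions, these seminorms are suprema over rational points. So the balls belong to the $\sigma$-algebra generated by point evaluations.
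\end{proof}

\end{document}
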